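\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{How Much Patience Undoes Scope?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A seller with many independently valued goods and no commitment power is pulled two ways. Bundling makes the buyer predictable. The prospect of her own price cuts makes him willing to wait.

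\citet{W} shows that either force can win. Let there be $K$ goods, each worth $b$ to the buyer with probability $q$ and $\ell\in(0,b)$ otherwise, and let $\delta_K$ be the discount factor. If $K(1-\delta_K)\to\infty$, the seller takes the whole surplus. If $(1-\delta_K)\e^{AK}\to0$, for a constant $A$ that comes out of his proof, she is held to the Coasian price of $\ell$ per good.

What is the right $A$? And what can the seller get when $K(1-\delta_K)$ stays finite?

In the first part of Theorem~\ref{thm:main}, I show that the Coasian limit holds for every $A$ above
\[
A^*\coloneqq\frac{b-\ell}{\ell}\,\log\frac1{1-q}.
\]
When $b=2\ell$ and $q=1/2$, this lowers the exponent from about $15.5$ to about $0.69$. The result covers every equilibrium. It also covers every \emph{near-equilibrium}, in which the seller always expects at least $\ell$ per remaining good but may fall short of a best reply by $(1-\delta_K)(b-\ell)$ per good. In the second part, I show that $A^*$ is the exact threshold for this class: below it, some near-equilibrium gives the seller the whole surplus. In the third, I show that every exact equilibrium escapes the Coasian price as soon as $K(1-\delta_K)$ stays away from zero.

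I do not close the gap for exact equilibria. When $1-\delta_K$ is much smaller than $1/K$ but larger than $\e^{-A^*K}$, I cannot say whether their revenue is Coasian. The theorem does show that any improvement on $A^*$ must rely on the seller's pursuit of exponentially small gains.

\paragraph{Intuition.} To charge more than $\ell$, the seller must make the all-low buyer wait, since every other type can copy him. Waiting burns surplus. The seller can always secure $\ell$ per good, so whatever is burned must be covered by markups on high-value goods that are still unsold. But keeping those goods unsold burns more surplus. This feedback makes the waste grow faster than the markups, and $A^*$ records when it overtakes them.

The bound is tight if the types who wait alongside the all-low buyer value every remaining good highly. With independent values, this looks impossible. The seller can arrange it, though. She asks the buyer to name a few goods that he values highly, delivers a random half of them at once, and keeps the other half until the very end. The early delivery makes him name them truthfully, and the markup on the goods she keeps pays for the delay.

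\section{The Game}\label{sec:model}

The game is that of \citet{W}. A buyer (he) privately knows his values $v\in V\coloneqq\{\ell,b\}^K$ for the goods in $[K]\coloneqq\{1,\ldots,K\}$, where $0<\ell<b$. Unless I say otherwise, the prior $P$ makes the values independent, with $P(v_i=b)=q\in(0,1)$. Let $\mu\coloneqq\ell+q(b-\ell)$ and $v(S)\coloneqq\sum_{i\in S}v_i$.

At each date $t=0,1,\ldots$, the seller (she) holds an inventory $I$, initially $[K]$. She announces a payoff-irrelevant message $s\in[0,1]$ and a finite menu $M$. The menu consists of rejection, $(\emptyset,0)$, and offers $(S,p)$ with $\emptyset\neq S\subseteq I$ and $p\in\mathbb R$. The buyer picks one element $(S_t,p_t)$, and $S_t$ leaves the inventory. Play stops once nothing is left. With a common discount factor $\delta\in(0,1)$, the seller's payoff is $R=\E\sum_t\delta^tp_t$ and the buyer's is $U=\E\sum_t\delta^t(v(S_t)-p_t)$.

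A \emph{seller history} $h$ lists past announcements and responses. Its inventory is $I(h)$, of size $m(h)$, and it is \emph{terminal} if $m(h)=0$. An \emph{assessment} specifies a behavioral strategy for the seller, a behavioral strategy $\beta_v$ for each type, and a posterior $P_h$ at every seller history. Continuation payoffs, measured from the current date, are $R(h)$ and $u_v(h)$ before an announcement and $R(h,M,s)$ and $u_v(h,M,s)$ after one. I require them all to be finite. Given $(h,M,s)$, let $h_a$ be the seller history that follows response $a$, and let $\pi_a\coloneqq\sum_vP_h(v)\beta_v(a\mid h,M,s)$.

\begin{definition}\label{def:eq}
An assessment is an \emph{equilibrium} if
\begin{enumerate}[nosep,label=(\roman*)]
\item at each nonterminal $h$, no seller strategy earns more than $R(h)$;
\item at each $(h,M,s)$, no strategy gives any type $v$ more than $u_v(h,M,s)$; and
\item the initial posterior is $P$, and $P_h(v)\beta_v(a\mid h,M,s)=\pi_aP_{h_a}(v)$ for all $h,M,s,a,v$.
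\end{enumerate}
\end{definition}

I take two facts as given.

\begin{lemma}[\citealp{W}, Proposition 1.2 and Lemma 3.1]\label{lem:floor}
Under every prior on $V$, an equilibrium exists, and every equilibrium satisfies
\begin{equation}\label{eq:floor}
R(h)\geq\ell\, m(h)\quad\text{at every seller history }h.
\end{equation}
\end{lemma}

I call \eqref{eq:floor} the \emph{floor}.

\begin{definition}\label{def:near}
An assessment is a \emph{near-equilibrium} if it satisfies (ii), (iii) and the floor, and at each nonterminal $h$ no seller strategy earns more than $R(h)+(1-\delta)(b-\ell)m(h)$.
\end{definition}

By Lemma~\ref{lem:floor}, every equilibrium is a near-equilibrium. Throughout, I abbreviate
\[
\eps\coloneqq1-\delta,\qquad g\coloneqq b-\ell,\qquad \lambda\coloneqq\frac\ell g,\qquad
D(x)\coloneqq x\log\frac xq+(1-x)\log\frac{1-x}{1-q}.
\]
The function $D$ is continuous and strictly decreasing on $[0,q]$, with $D(0)=\lambda A^*$ and $D(q)=0$.

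\section{The critical exponent}\label{sec:main}

Write $R_K$ and $U_K$ for the payoffs in the game with $K$ goods and discount factor $\delta_K$.

\begin{theorem}\label{thm:main}
Fix $0<\ell<b$, $q\in(0,1)$, and a sequence $\delta_K\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $(1-\delta_K)K^{(b-\ell)/\ell}\e^{A^*K}\to0$, then $(R_K/K,U_K/K)\to(\ell,\mu-\ell)$ in every sequence of near-equilibria, and so in every sequence of equilibria.
\item If $\delta_K\to1$ and, for some $A<A^*$, $(1-\delta_K)\e^{AK}\geq1$ for all large $K$, then $(R_K/K,U_K/K)\to(\mu,0)$ in some sequence of near-equilibria.
\item If $\liminf K(1-\delta_K)>0$, then $\liminf R_K/K>\ell$ in every sequence of equilibria. If $K(1-\delta_K)\to\infty$, then $(R_K/K,U_K/K)\to(\mu,0)$ in every such sequence.
\end{enumerate}
\end{theorem}

The three parts follow from Propositions~\ref{prop:upper}, \ref{prop:construction} and \ref{prop:lower}. Part (a) strengthens the Coasian half of \citet[Theorem~2.1]{W} for all parameter values.\footnote{His exponent is $(s+1)\log(2b/\ell)+a\log\frac1{1-q}$, where $r=1-\ell/(4b)$, $s$ is an integer with $r^{s+1}\leq1/2$, and $a=\log(2b/\ell)/\log(1/r)$. Since $a\geq(4b/\ell-1)\log2$, it exceeds $A^*$. It also exceeds $3\log 2$, whereas $A^*$ vanishes as $q\downarrow0$ or $b\downarrow\ell$.} The last sentence of (c) is the other half of his theorem, which my bound recovers.

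\begin{corollary}\label{cor:threshold}
Suppose that $\delta_K\to1$ and $K^{-1}\log\frac1{1-\delta_K}\to a\in[0,\infty]$. If $a>A^*$, revenue per good tends to $\ell$ in every sequence of near-equilibria. If $a<A^*$, it tends to $\ell$ in one such sequence and to $\mu$ in another.
\end{corollary}
\begin{proof}
Apply (a) in the first case. In the second, apply (b) with $A\in(a,A^*)$, and note that an immediate sale at $\ell$ per good is a near-equilibrium outcome by Lemma~\ref{lem:clearance} below.
\end{proof}

\section{Proving the Coasian part of Theorem~\ref{thm:main}}\label{sec:upper}

I attach two numbers to each history: a markup rate $z$ and the expected waste $W$. Lemma~\ref{lem:accounting} bounds $W$ above by a linear function of $z$, and Lemma~\ref{lem:waste} bounds it below by a superlinear one. Comparing them gives Proposition~\ref{prop:upper}. The prior is arbitrary in this section, and the only restriction on the seller that I use is the floor.

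Fix a near-equilibrium, and let $L\coloneqq(\ell,\ldots,\ell)$. Define
\[
\eta(h)\coloneqq P_h(L),\qquad x_v(h)\coloneqq v(I(h))-\ell m(h),\qquad \bar x(h)\coloneqq\E_{P_h}[x_v(h)].
\]
Thus $x_v(h)$ is the rent that type $v$ would get at Coasian prices. The \emph{markup rate} is the largest fraction of that rent that any type loses, measuring utility relative to $L$:
\[
z(h)\coloneqq\min\left\{z\geq0\colon u_v(h)-u_L(h)\geq(1-z)x_v(h)\text{ for all }v\in V\right\}.
\]
Every type can copy $L$, so $u_v(h)\geq u_L(h)$ and $z(h)\in[0,1]$. The \emph{waste} is
\[
W(h)\coloneqq\E_{P_h}\Big[v(I(h))-\sum_{t\geq0}\delta^tv(S_t)\Big]\geq0,
\]
with dates counted from $h$. Define $z(h,M,s)$ and $W(h,M,s)$ in the same way after an announcement.

\begin{lemma}\label{lem:accounting}
At every seller history,
\begin{equation}\label{eq:accounting}
\left[R(h)-\ell m(h)\right]+W(h)=\bar x(h)-\E_{P_h}[u_v(h)]\leq z(h)\bar x(h).
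\end{equation}
If $h$ is nonterminal, then $z(h)\leq\E[z(h,M,s)]$, where the expectation is over the seller's announcement. If $\beta_L(a\mid h,M,s)>0$, then
\begin{equation}\label{eq:drift}
z(h,M,s)\leq\eps+\delta z(h_a),
\end{equation}
and $z(h,M,s)=0$ when $h_a$ is terminal.
\end{lemma}

The bracket in \eqref{eq:accounting} is nonnegative by the floor, so waste is at most $z\bar x$. By \eqref{eq:drift}, each date that $L$ spends waiting adds at most $\eps$ to the markup rate. Now let
\[
\phi(z)\coloneqq\ell\left(\frac{z/\eps+1+\lambda}{2+\lambda}\right)^{\lambda},\qquad\psi(z)\coloneqq z\phi(z).
\]

\begin{lemma}\label{lem:waste}
At every seller history, $W(h)\geq\eta(h)\psi(z(h))$.
\end{lemma}

Here is where the exponent comes from. A continuation with waste $W$ and markup rate $z$ must have $\bar x\geq W/z$. Each unit of $\bar x$ sits in a good worth $b$, so postponing this continuation by one date wastes a further $\eps(b/g)W/z$, while raising $z$ by at most $\eps$. Waste therefore grows at least like $z^{b/g}=z^{1+\lambda}$. The bound survives randomization by the seller because $\psi$ is convex. It survives mixing by the buyer because $\eta$ is a martingale and waste adds up across his responses.

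\begin{proposition}\label{prop:upper}
Take any prior with $\eta\coloneqq P(L)>0$, and let $\bar x\coloneqq\E_P[v([K])]-\ell K$. Every near-equilibrium satisfies
\begin{equation}\label{eq:general}
0\leq R-\ell K\leq\bar x-U\leq(2+\lambda)(1-\delta)\,\bar x\left(\frac{\bar x}{\ell\eta}\right)^{1/\lambda}.
\end{equation}
Under the independent prior, with $C_0\coloneqq(\mu-\ell)(2+\lambda)(q/\lambda)^{1/\lambda}$,
\begin{equation}\label{eq:iid}
0\leq\frac RK-\ell\leq(\mu-\ell)-\frac UK\leq C_0(1-\delta)K^{1/\lambda}\e^{A^*K}.
\end{equation}
\end{proposition}

Part (a) of Theorem~\ref{thm:main} is immediate from \eqref{eq:iid}.

\section{Extraction below the critical exponent}\label{sec:construction}

I now prove part (b). Lemma~\ref{lem:clearance} supplies a punishment for the seller. Lemma~\ref{lem:slow} supplies a sale that takes a long time but respects the floor. Proposition~\ref{prop:construction} uses that sale, on a small share of the goods, to support a high price for all of them.

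By \emph{clearance} I mean the following play. At each date, the seller offers her whole inventory at $\ell$ per good, and every type accepts. After any other announcement, type $v$ picks an element $(S,p)$ of the menu that maximizes
\begin{equation}\label{eq:response}
v(S)-p+\delta\left(v(I\setminus S)-\ell|I\setminus S|\right).
\end{equation}

\begin{lemma}\label{lem:clearance}
In clearance, the buyer's strategy is optimal, and no seller strategy earns more than $\ell+\eps g$ per remaining good.
\end{lemma}

For the slow sale, let $J\coloneqq\lceil1/\eps\rceil$. A set $C$ of goods is offered as a bundle on $J+1$ consecutive dates. When $j$ dates remain after the current one, the price per good is $b-g\delta^j$, so the last price is $\ell$. A buyer who rejects every offer gets nothing. Call a type \emph{full} if he values every good in $C$ at $b$.

\begin{lemma}\label{lem:slow}
In the slow sale, it is optimal for every type to wait for the last offer and accept it. Suppose that the buyer is not full with probability $\nu>0$, and that $\bar\nu\coloneqq\nu(\e^2/\eps)^\lambda\leq1$. Then there is an optimal buyer strategy under which the seller's continuation revenue per good is at least $(1-\bar\nu)(b-g\delta^J)$ at the first date and exactly $\ell$ at every later date.
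\end{lemma}

Full types are indifferent about when to buy, and they leave just fast enough for the seller to break even on each day of delay. This is possible when $\nu$ is small relative to $\eps^\lambda$. If $\nu$ could be as small as $P(L)=\e^{-\lambda A^*K}$, we would reach the exponent $A^*$.

\begin{proposition}\label{prop:construction}
Suppose that $\delta_K\to1$ and $1-\delta_K\geq\e^{-AK}$ for all large $K$, where $A<A^*$. Then some sequence of near-equilibria has $(R_K/K,U_K/K)\to(\mu,0)$.
\end{proposition}

A fixed set $C$ will not do. If it is small, too many types value all of it at $\ell$, and if it is large, too few value all of it at $b$. So the buyer helps to choose $C$. If he declines the grand bundle at date $0$, he names a set $B$ containing a small fraction $f$ of the goods. The seller delivers a random half of $B$ at the next date and keeps the other half as $C$. She then makes a few widely spaced offers for everything that remains, sells the goods outside $B$ at $\ell$ each, and finally runs the slow sale on $C$.

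Early delivery is worth more than the distant slow sale costs, so the buyer fills $B$ with high-value goods. Only types with fewer than about $fK$ such goods fail to be full. Their probability is roughly $\e^{-KD(f)}$, and $D(f)$ approaches $\lambda A^*$ as $f$ shrinks. The markup on $C$ is included in each of the spaced offers, and it pays for the wait between them. Together, these waits are long enough that the buyer will pay nearly his whole value at date $0$.

\section{Partial extraction}\label{sec:lower}

I return to exact equilibria and the independent prior.

\begin{proposition}\label{prop:lower}
Let $x\in(0,q)$, $w\coloneqq\ell+gx$, and $r>0$. Every equilibrium satisfies
\begin{equation}\label{eq:lower}
\frac RK\geq\min\left\{w\left(1-(1+r)\e^{-r}\right),\ \ell+(1-\delta)\,w\e^{-r}\left(KD(x)-r\right)\right\}.
\end{equation}
\end{proposition}

Until the seller has ruled out all but a fraction $\e^{-KD(x)}$ of the prior, her posterior mean value per good is at least $w$. Until then, she can charge a premium of order $1-\delta$ over her continuation revenue for the grand bundle and be rejected with probability below $\e^{-r}$. There is room for about $KD(x)/r$ such steps, and their premiums add up.

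\begin{corollary}
Part (c) of Theorem~\ref{thm:main} holds.
\end{corollary}
\begin{proof}
Let $\tau\coloneqq\liminf K(1-\delta_K)>0$. Fix $x$, and take $r$ so large that the first term in \eqref{eq:lower} exceeds $\ell$. The second has lower limit $\ell+\tau w\e^{-r}D(x)>\ell$. If $\tau=\infty$, then $\liminf R_K/K$ is at least the first term, which tends to $\mu$ as $r\to\infty$ and $x\uparrow q$. Finally, $0\leq U_K\leq K\mu-R_K$.
\end{proof}

\section{Discussion}

The closest work is \citet{W}, and I know of no later improvement on his theorem.\footnote{His paper joins the literature on large bundles \citep{Armstrong,BB} to that on durable-good monopoly \citep{Coase,FLT,GSW}.} The game and the floor are his. So is the idea of bounding revenue by letting high types copy the all-low type, and so are the grand-bundle deviation and the worst-case argument that I adapt in Section~\ref{sec:lower}. His Coasian bound comes from a recursion over inventories and beliefs that loses a constant factor at each step. Tracking waste avoids those losses.

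The construction follows \citet{AD} in enforcing a slow price path by reversion to Coasian pricing. In their model, there is no gap between cost and the lowest value, and the threat is an exact equilibrium. Here there is a gap, and my threat is only approximately optimal for the seller. The tolerance is measured at the moment of deviation, as in \citet{MPS}.\footnote{Their notion refines the approximate equilibria of \citet{Radner}. Mine allows no error by the buyer and adds the floor.}

The main open question is whether $A^*$ is also the threshold for exact equilibria. With one good and a gap, equilibrium is generically unique \citep{FLT,GSW}, which leaves nothing with which to punish the seller. With many goods and arbitrary menus, I do not know whether equilibrium revenue is unique. It remains possible that every equilibrium is Coasian whenever $K(1-\delta_K)\to0$. By part (b), a proof of that would need more than the buyer's incentives, Bayes' rule and the floor.

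\appendix

\section{\S\ref{sec:upper} Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:accounting}]
Payments cancel in the sum of the players' payoffs, so
\[
R(h)+\E_{P_h}[u_v(h)]=\ell m(h)+\bar x(h)-W(h).
\]
This is the equality in \eqref{eq:accounting}. Type $L$ can reject forever, so $u_L(h)\geq0$. Hence $u_v(h)\geq(1-z(h))x_v(h)$ for every $v$, which gives the inequality.

Averaging $u_v(h,M,s)-u_L(h,M,s)\geq(1-z(h,M,s))x_v(h)$ over announcements shows that $z(h)\leq\E[z(h,M,s)]$.

Suppose that $L$ chooses $a=(S,p)$ with positive probability. By (ii), $u_L(h,M,s)=\ell|S|-p+\delta u_L(h_a)$, and $u_v(h,M,s)\geq v(S)-p+\delta u_v(h_a)$ for every $v$. Subtracting,
\begin{align*}
u_v(h,M,s)-u_L(h,M,s)&\geq x_v(h)-x_v(h_a)+\delta(1-z(h_a))x_v(h_a)\\
&\geq\delta(1-z(h_a))x_v(h).
\end{align*}
This is \eqref{eq:drift}. If $h_a$ is terminal, then $x_v(h_a)=0$, and the first line gives $z(h,M,s)=0$.
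\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:waste}]
I first record what I need about $\psi$.

\begin{claim}\label{claim:psi}
The function $\psi$ is increasing and convex on $[0,\infty)$, with $\psi(0)=0$ and $\psi(\eps)=\eps\ell$. For all $z\geq0$,
\begin{equation}\label{eq:psi}
\psi(\eps+\delta z)\leq\delta\psi(z)+\eps(1+\lambda)\phi(z).
\end{equation}
\end{claim}
\begin{proof}
Put $n=z/\eps$. Up to a positive constant, $\psi$ equals $n(n+1+\lambda)^\lambda$. This is increasing, and its second derivative is $\lambda(1+\lambda)(n+2)(n+1+\lambda)^{\lambda-2}>0$. The two values of $\psi$ follow from the definition. Since $(1+y)^\lambda\leq\e^{\lambda y}\leq1/(1-\lambda y)$ for $0\leq y<1/\lambda$,
\[
\frac{\phi(\eps+\delta z)}{\phi(z)}\leq\left(1+\frac1{n+1+\lambda}\right)^\lambda\leq1+\frac\lambda{n+1}.
\]
Also $\eps+\delta z\leq\eps(n+1)$. Hence $\psi(\eps+\delta z)\leq(\eps+\delta z+\eps\lambda)\phi(z)$, which is \eqref{eq:psi}.
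\end{proof}

\begin{claim}\label{claim:bootstrap}
Let $t\in[0,1]$ and $\chi(z)\coloneqq t\psi(z)+(1-t)\ell z$. If $W\geq t\eta\psi(z)$ at every seller history, then $W\geq\eta\chi(z)$ at every seller history.
\end{claim}
\begin{proof}
The function $\chi$ is increasing and convex, with $\chi(0)=0$. Let
\[
\Gamma\coloneqq\sup_h\max\left\{0,\ \eta(h)\chi(z(h))-W(h)\right\}\leq\chi(1).
\]
Fix a nonterminal $h$ and an announcement $(M,s)$. By (iii),
\[
W(h,M,s)=\sum_{a\colon\pi_a>0}\pi_aW_a,\quad\text{where}\quad W_a\coloneqq\eps\,\E_{P_{h_a}}[v(I(h_a))]+\delta W(h_a).
\]
I show that each $a$ with $\pi_a>0$ satisfies
\begin{equation}\label{eq:branch}
W_a\geq\eta(h_a)\chi(z(h,M,s))-\delta\Gamma.
\end{equation}
Write $\eta'$, $z'$ and $\bar x'$ for the values at $h_a$. As $W_a\geq0$, \eqref{eq:branch} holds if $\eta'=0$. So let $\eta'>0$. By (iii), $L$ chooses $a$ with positive probability. If $h_a$ is terminal, then $z(h,M,s)=0$, and \eqref{eq:branch} holds again.

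Otherwise, some good remains. Type $L$ has $L(I(h_a))\geq\ell$ and $x_L(h_a)=0$. Every type has $v(I(h_a))\geq(b/g)x_v(h_a)$, and $b/g=1+\lambda$. Therefore
\[
\E_{P_{h_a}}[v(I(h_a))]\geq\ell\eta'+(1+\lambda)\bar x'.
\]
If $z'=0$, this gives $W_a\geq\eps\ell\eta'=\eta'\chi(\eps)$. If $z'>0$, then \eqref{eq:accounting}, the floor and the hypothesis give $\bar x'\geq W(h_a)/z'\geq t\eta'\phi(z')$. Using the definition of $\Gamma$ and then \eqref{eq:psi},
\[
W_a\geq\eta'\left[\eps\ell+t\eps(1+\lambda)\phi(z')+\delta\chi(z')\right]-\delta\Gamma\geq\eta'\chi(\eps+\delta z')-\delta\Gamma.
\]
In both cases, \eqref{eq:branch} follows from \eqref{eq:drift}.

By (iii), $\sum_a\pi_a\eta(h_a)=\eta(h)$. So \eqref{eq:branch} implies $W(h,M,s)\geq\eta(h)\chi(z(h,M,s))-\delta\Gamma$. Average over announcements, and apply Jensen's inequality and Lemma~\ref{lem:accounting}, to get $W(h)\geq\eta(h)\chi(z(h))-\delta\Gamma$. At terminal histories, $W=z=0$. Thus $\Gamma\leq\delta\Gamma$, and so $\Gamma=0$.
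\end{proof}

The hypothesis of Claim~\ref{claim:bootstrap} holds for $t=0$. Let $c\coloneqq\ell/\phi(1)\in(0,1]$. Since $\ell z\geq c\psi(z)$ on $[0,1]$, the claim shows that if its hypothesis holds for $t$, it holds for $t+c(1-t)$. Iterating sends $t$ to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $z$ and $W$ be the values at the initial history. The floor and \eqref{eq:accounting} give
\[
0\leq R-\ell K\leq\bar x-U\leq z\bar x\qquad\text{and}\qquad W\leq z\bar x.
\]
If $z=0$, \eqref{eq:general} follows. If $z>0$, Lemma~\ref{lem:waste} gives $\eta\phi(z)\leq\bar x$. Hence $z\leq(2+\lambda)\eps(\bar x/(\ell\eta))^{1/\lambda}$, and \eqref{eq:general} follows again. For \eqref{eq:iid}, substitute $\bar x=gqK$ and $\eta=(1-q)^K$.
\end{proof}

\section{\S\ref{sec:construction} Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:clearance}]
Facing the prescribed offer, type $v$ gets $v(I)-\ell|I|\geq0$ by accepting, and waiting only discounts this amount. So \eqref{eq:response} is his payoff from choosing $(S,p)$ after any announcement, and his strategy is optimal. Any offer that he chooses is at least as good as rejection, so
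\[
p\leq v(S)-\delta(v(S)-\ell|S|)\leq(\ell+\eps g)|S|.
\]
Each good is sold at most once, which gives the bound on revenue.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Consider a type with $i$ high-value goods in $C$. With $j$ dates to go, buying yields $g(i-|C|)+g|C|\delta^j$, and waiting for the last offer yields $\delta^jgi$. The former minus the latter is $g(i-|C|)(1-\delta^j)\leq0$. So waiting is optimal for every type, and full types are indifferent among all purchase dates.

Let $G_0\coloneqq1$ and $G_j\coloneqq G_{j-1}\left(1+\lambda\eps/(1-\delta^j)\right)$. Bernoulli's inequality gives $\delta^{-j}-1\geq j\eps$, so $\eps/(1-\delta^j)\leq\eps+1/j$. Since $1\leq J-1<1/\eps$,
\[
\log G_{J-1}\leq\lambda\sum_{j=1}^{J-1}\left(\eps+\frac1j\right)\leq\lambda\left(2+\log\frac1\eps\right).
\]
Thus $\nu=\nu G_0\leq\cdots\leq\nu G_{J-1}\leq\bar\nu\leq1$. Let the other types wait, and let full types mix so that, for each $j\leq J-1$, the offer with $j$ dates to go is reached with probability $\nu G_j$. Everyone accepts the last offer.

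Revenue per good is $\ell$ at $j=0$. If it is $\ell$ at $j-1$, where $1\leq j\leq J-1$, then at $j$ it is
\[
\left(1-\frac{G_{j-1}}{G_j}\right)\left(\ell+g(1-\delta^j)\right)+\frac{G_{j-1}}{G_j}\,\delta\ell
=\ell+\frac{G_{j-1}}{G_j}\left(\lambda\eps g-\eps\ell\right)=\ell.
\]
The first offer is accepted with probability at least $1-\bar\nu$, which gives the remaining bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Fix $\zeta\in(0,q/3)$. I construct, for all large $K$, near-equilibria with $\liminf R_K/K\geq\mu-3g\zeta$. Letting $\zeta\downarrow0$ along a diagonal sequence then gives $R_K/K\to\mu$, and $U_K/K\to0$ because $0\leq U_K\leq K\mu-R_K$. For small $K$, use clearance. I drop the subscript on $\delta_K$.

\paragraph{Parameters.} Choose the following constants in order, independently of $K$:
\begin{enumerate}[nosep]
\item $f\in(0,\zeta)$ with $D(f)>\lambda A$, which is possible because $D(0)=\lambda A^*$;
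\item $\rho>0$ with $\e^{-\rho}(\ell+c)>\ell$, where $c\coloneqq g(1-1/\e)f/2$;
\item an integer $N\geq1$ with $\e^{-(N+1)\rho}<\min\{\zeta,1-\e^{-\rho}\}$;
\item $\xi>0$ with $(N+1)\xi<\zeta$ and $D(f)-D(q-(N+1)\xi)>\lambda A$.
\end{enumerate}
Let $n\coloneqq2\lfloor fK/2\rfloor$, $m\coloneqq K-1-n/2$, $T\coloneqq\lceil\rho/\eps\rceil$, and $t_i\coloneqq1+iT$. Then $\delta^T\to\e^{-\rho}$ and $\delta^J\to1/\e$. Define cutoffs $k_i\coloneqq\lfloor(q-(i+1)\xi)K\rfloor$ for $i=0,\ldots,N$, and markups
\[
\kappa_{N+1}\coloneqq(1-\delta^{J+1})\frac{gn}2,\qquad
\kappa_i\coloneqq(1-\delta^T)g\left(k_i-\frac n2\right)+\delta^T\kappa_{i+1}\quad(1\leq i\leq N).
\]
For large $K$, we have $k_0>\cdots>k_N\geq3n/2$, and so $\kappa_i\geq\kappa_{N+1}$ for all $i$. Also $\kappa_{N+1}/K\to c$.

Let $H(v)$ be the set of goods in $[K-1]$ that $v$ values at $b$, and let $k(v)\coloneqq|H(v)|$. By Cram\'er's theorem \citep[Theorem~2.2.3]{DZ}, if $x_K/K\to x\in(0,q)$, then
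\begin{equation}\label{eq:cramer}
P(k(v)\leq x_K)=\exp\left(-KD(x)+o(K)\right).
\end{equation}

\paragraph{The plan.} Give each $n$-element set $B\subseteq[K-1]$ its own number $y_B\in(0,1)$. The seller always sends message $0$ and proceeds as follows.
\begin{itemize}[nosep]
\item At date $0$, she offers the grand bundle at a price $p_0$, specified below. For each $B$, she also offers good $K$ at price $\ell+y_B$. A buyer who takes this offer \emph{names} $B$.
\item At date $1$, she draws $C$ uniformly from the $(n/2)$-element subsets of $B$. She offers $B\setminus C$ at price $\ell n/2-y_B/\delta$, which refunds $y_B$. This leaves $m$ goods, namely $C$ and $O\coloneqq[K-1]\setminus B$.
\item At date $t_i$, for $i=1,\ldots,N$, she offers all $m$ goods at price $\ell m+\kappa_i$.
\item At date $t_{N+1}$, she offers $O$ at price $\ell|O|$.
\item At the next date, she starts the slow sale of $C$.
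\end{itemize}
At all other dates, she offers only rejection.

Every type is to make a purchase at date $0$, at date $1$, at date $t_{N+1}$ and at the last date of the slow sale, whenever these are reached. If the buyer rejects at one of these dates, the seller becomes certain that all his values are $b$. From then on she keeps this belief and offers her inventory at $b$ per good, which is accepted by the types who value it that highly. Every type then gets zero, so the prescribed purchases, which yield at least zero, are optimal.

If the seller ever makes an announcement not prescribed above, the buyer responds according to \eqref{eq:response} and play moves permanently to clearance. Posteriors follow Bayes' rule after every response with positive probability, and otherwise stay unchanged except as just specified. Hence (iii) holds. In the slow sale, the buyer follows Lemma~\ref{lem:slow}; its hypothesis is checked in Claim~\ref{claim:floor}. Elsewhere he chooses a best reply, with ties resolved as in the next two claims. Hence (ii) holds.

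\begin{claim}\label{claim:screen}
Suppose that $v$ has named $B$. If $B\subseteq H(v)$, it is optimal for him to accept at $t_i$, $1\leq i\leq N$, exactly when $k(v)>k_i$. If $k(v)<n$, it is optimal for him to reject all $N$ of these offers.
\end{claim}
\begin{proof}
Let $k'$ be the number of his high-value goods in $O\cup C$, and let $Y_i\coloneqq\delta^{t_i}(gk'-\kappa_i)$. In date-$0$ units, accepting at $t_i$ yields $Y_i$. By Lemma~\ref{lem:slow}, rejecting all $N$ offers yields $Y_{N+1}$ if he is full, and more than $Y_{N+1}$ otherwise. Moreover,
\[
Y_i-Y_{i+1}=\delta^{t_i}(1-\delta^T)g\left(k'+\frac n2-k_i\right).
\]
If $B\subseteq H(v)$, he is full and $k'+n/2=k(v)$. The cutoffs decrease, so the first statement follows. If $k(v)<n$, then $k'+n/2<k_N$, so $Y_i$ increases in $i$.
\end{proof}

\begin{claim}\label{claim:naming}
For large $K$, among the sets that type $v$ can name, every $B$ with $B\subseteq H(v)$ or $H(v)\subseteq B$ is optimal. There is a price $p_0$, with $\liminf p_0/K\geq\mu-3g\zeta$, at which it is optimal to buy the grand bundle if $k(v)>k_0$ and to name a set otherwise.
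\end{claim}
\begin{proof}
Because $y_B$ is refunded and the plan is symmetric, the payoff from naming $B$ depends only on $v_K$, $k(v)$ and $|B\cap H(v)|$. Suppose that $v$ has a low-value good $i\in B$ and a high-value good $i'\in O$. Let $v'$ be $v$ with these two values exchanged, and let $v'$ copy the optimal play of $v$ after naming $B$.

With probability $1/2$, $i\notin C$. Then $i$ is delivered at date $1$ and $i'$ no earlier than $t_1$, so $v'$ gets at least $g(\delta-\delta^{t_1})$ more than $v$. With probability $1/2$, $i\in C$. Then either the two goods are delivered together or $i'$ is delivered at $t_{N+1}$, so $v'$ gets at most $g\delta^{t_{N+1}}$ less than $v$. His expected advantage is at least
\[
\frac{g\delta}2\left(1-\delta^T-\delta^{(N+1)T}\right),
\]
which is positive for large $K$ by the choice of $N$. So the payoff increases in $|B\cap H(v)|$, proving the first statement.

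Write $v_K-\ell+Q(k(v))$ for the payoff from naming an optimal set. A type can copy one with a single additional high value, so $Q(k+1)\leq Q(k)+g$. Thus $gk-Q(k)$ is nondecreasing. The grand bundle yields $v_K-\ell+\ell K+gk(v)-p_0$, so the price
\[
p_0\coloneqq\ell K+gk_0-Q(k_0)
\]
induces the stated choice. By Claim~\ref{claim:screen}, a type with $k(v)=k_N$ waits until $t_{N+1}$, so $Q(k_N)\leq g(n/2+\delta^{t_{N+1}}K)$. Therefore
\[
p_0\geq\ell K+gk_N-Q(k_N)\geq\ell K+g\left(k_N-\frac n2-\delta^{t_{N+1}}K\right).
\]
The bound on $\liminf p_0/K$ follows from the choice of $f$, $N$ and $\xi$.
\end{proof}

Let each type with $k(v)\leq k_0$ randomize uniformly over the sets $B$ described in Claim~\ref{claim:naming}.

\begin{claim}\label{claim:floor}
For large $K$, the hypothesis of Lemma~\ref{lem:slow} holds and the assessment satisfies the floor. Moreover, $\liminf R_K/K\geq\mu-3g\zeta$.
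\end{claim}
\begin{proof}
By symmetry, conditional on any value of $k(v)\leq k_0$, all sets $B$ are equally likely to be named. So, given $B$ and $C$, the distribution of $k(v)$ is its prior distribution conditioned on $k(v)\leq k_0$. By Claim~\ref{claim:screen}, rejection at $t_i$ conditions it further on $k(v)\leq k_i$. By \eqref{eq:cramer}, the grand bundle at date $0$ and each of the offers at $t_1,\ldots,t_N$ are accepted with conditional probability tending to one.

Every type with $k(v)\geq n$ who names a set is full. So the probability $\nu$ of not being full at the start of the slow sale satisfies
\[
0<\nu\leq\frac{P(k(v)<n)}{P(k(v)\leq k_N)}=\exp\left(-K\left[D(f)-D(q-(N+1)\xi)\right]+o(K)\right).
\]
By symmetry, $\nu$ does not depend on $B$ or $C$. Since $\eps^{-\lambda}\leq\e^{\lambda AK}$, the choice of $\xi$ gives $\bar\nu\to0$. Lemma~\ref{lem:slow} therefore applies. The floor holds throughout the slow sale, whose initial revenue per good is at least $\ell+g(1-1/\e)-o(1)$.

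Consider a history on the plan at a date in $(t_{i-1},t_i]$, where $1\leq i\leq N+1$. All later prices are nonnegative. If $i\leq N$, the seller receives $\ell m+\kappa_i\geq\ell m+\kappa_{N+1}$ within $T$ dates, with probability tending to one. If $i=N+1$, she sells $O$ and starts the slow sale within $T$ dates. In both cases,
\[
R(h)\geq\e^{-\rho}(\ell m+cK)-o(K)\geq\e^{-\rho}(\ell+c)m-o(K).
\]
By the choice of $\rho$, this exceeds $\ell m$ by an amount of order $K$. That margin also covers the refund and one date of discounting, so the floor holds at date $1$. At date $0$,
\[
R_K\geq P(k(v)>k_0)\,p_0\geq(\mu-3g\zeta)K-o(K),
\]
and $\mu-3g\zeta>\ell$. Off the plan, revenue per remaining good is either $\ell$ or $b$.
\end{proof}

It remains to bound the seller's gain from deviating. She randomizes only over $C$, and every $C$ gives her the same revenue. So any strategy that uses only prescribed announcements earns $R(h)$ from $h$. If she first makes another announcement at $h'$, Lemma~\ref{lem:clearance} and the floor bound her revenue from then on by
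\[
(\ell+\eps g)m(h')\leq R(h')+\eps g\,m(h).
\]
Hence no strategy earns more than $R(h)+\eps g\,m(h)$, and the assessment is a near-equilibrium.
\end{proof}

\section{\S\ref{sec:lower} Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\alpha_0\coloneqq KD(x)$, $\gamma\coloneqq w\e^{-r}$, and $\bar p\coloneqq w(1-(1+r)\e^{-r})$. For $\alpha\geq0$, let $\mathcal P_\alpha$ be the set of priors $Q$ on $V$ with $Q\leq\e^\alpha P$.

\begin{claim}\label{claim:mean}
If $Q\in\mathcal P_\alpha$ and $\alpha\leq\alpha_0$, then $\E_Q[v([K])]/K\geq w$.
\end{claim}
\begin{proof}
Let $q_i\coloneqq Q(v_i=b)$, and let $\bar q$ be the average of the $q_i$. Subadditivity of entropy and convexity of $D$ give
\[
KD(x)\geq\E_Q\left[\log\frac{Q(v)}{P(v)}\right]\geq\sum_iD(q_i)\geq KD(\bar q).
\]
Since $D$ is strictly decreasing on $[0,q]$, it follows that $\bar q\geq x$.
\end{proof}

Define
\[
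\Phi(\alpha)\coloneqq\min\left\{\bar p,\ \ell+\eps\gamma\max\{\alpha_0-r-\alpha,0\}\right\},
\]
and note that $\Phi(\alpha+y)\geq\Phi(\alpha)-\eps\gamma y$ for $y\geq0$. Let $\Gamma$ be the supremum of $\Phi(\alpha)-R/K$ over all $\alpha\geq0$, all $Q\in\mathcal P_\alpha$, and all equilibria under $Q$. It is finite. I show that $\Gamma\leq0$, which implies \eqref{eq:lower} on taking $\alpha=0$.

Suppose that $\Gamma>0$. Choose $\alpha$, $Q$ and an equilibrium with
\begin{equation}\label{eq:worst}
\Phi(\alpha)-R/K>\delta\Gamma.
\end{equation}
By the floor, $\Phi(\alpha)>\ell$, so $\alpha+r<\alpha_0$. Let the seller deviate at date $0$ by offering only the grand bundle, at a price per good
\[
p<p^*\coloneqq\eps w+\delta\left(\Phi(\alpha+r)-\Gamma\right),
\]
and then return to her strategy. Let $\varrho$ be the probability of rejection. If $\varrho>0$, the posterior $Q'$ after rejection satisfies $Q'\leq Q/\varrho$, and the continuation is an equilibrium under $Q'$. Its revenue $R'$ therefore satisfies
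\begin{equation}\label{eq:continuation}
R'/K\geq\Phi\left(\alpha+\log(1/\varrho)\right)-\Gamma.
\end{equation}

\begin{claim}\label{claim:rejection}
$\varrho<\e^{-r}$.
\end{claim}
\begin{proof}
Suppose not. Then $Q'\in\mathcal P_{\alpha+r}$, so $R'/K\geq\Phi(\alpha+r)-\Gamma$. Each type who rejects has $v([K])-Kp\leq\delta u_v'$, where $u_v'$ is his continuation utility. Also $\E_{Q'}[u_v']\leq\E_{Q'}[v([K])]-R'$. Averaging under $Q'$ and applying Claim~\ref{claim:mean},
\[
p\geq\frac{\eps\,\E_{Q'}[v([K])]+\delta R'}K\geq p^*,
\]
a contradiction.
\end{proof}

Let $G(\varrho)\coloneqq(1-\varrho)(w-\gamma r)-\gamma\varrho\log(1/\varrho)$, extended continuously to $\varrho=0$. By \eqref{eq:continuation} and the slope bound on $\Phi$, the deviation earns, per good, at least
\[
\delta\left(\Phi(\alpha)-\Gamma\right)+\eps G(\varrho)-(p^*-p).
\]
On $(0,\e^{-r}]$, we have $G'\leq\gamma-w<0$. So Claim~\ref{claim:rejection} gives $G(\varrho)\geq G(\e^{-r})=\bar p\geq\Phi(\alpha)$. By (i), letting $p\uparrow p^*$ yields $R/K\geq\Phi(\alpha)-\delta\Gamma$. This contradicts \eqref{eq:worst}.
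\end{proof}

\end{document}
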